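\documentclass[a4paper,oneside,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Sign recovery without a model and without light tails:\\ sparse linear equations, regression and graph selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing guarantees for exact variable selection at the optimal sample size rely on light-tailed covariates and on a correctly specified linear model. We show that neither is needed. We consider an $s$-sparse vector in $\R^p$ defined by a well-conditioned linear moment equation whose terms have slightly more than two moments. Its signs can be recovered in polynomial time from $n\gtrsim s\log p$ observations as soon as its nonzero entries are of order at least $(\log(p)/n)^{1/2}$, and the $\ell_\infty$ error is of the same order. These are the conditions which are necessary in the Gaussian linear model. The result covers the best linear predictor for covariates with slightly more than four moments, a setting in which least squares is too biased even if the support is given. Under the same moment condition, the graph of a well-conditioned precision matrix with nonzero entries of size at least $\theta$ is recovered from $O(\theta^{-2}\log p)$ observations, whatever its degree. No irrepresentability condition is imposed.
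\end{abstract}

\noindent{\small\textit{Keywords.} graph selection, heavy-tailed covariates, misspecified regression, recursive gradient estimation, sign recovery, support estimation}

\section{Introduction}

Deciding which of many variables matter is a basic task of high-dimensional statistics, and its difficulty is well understood in the linear model with Gaussian errors. For a well-conditioned design, an $s$-sparse coefficient vector in $\R^p$ with smallest nonzero entry $\beta^*_{\min}$ can be selected exactly if
\begin{equation}\label{eq:bench}
n\gtrsim s\log p\qquad\text{and}\qquad \beta^*_{\min}\gtrsim\sigma\Big(\frac{\log p}{n}\Big)^{1/2},
\end{equation}
and this cannot be improved in general; see \citet{WWRa}, \citet{Zhang}, \citet{NT} and \citet{Ndaoud}. Robust high-dimensional statistics asks how much of this survives when the distributional assumptions are removed.

More specifically, let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)\in\R^p\times\R$, and write
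\begin{equation}\label{eq:reg}
Y=X^\top\beta^*+\varepsilon,\qquad \E[X\varepsilon]=0 .
\end{equation}
This is not a model. It merely defines the best linear predictor $\beta^*$, as in \citet{BvdG}. The errors may be heteroscedastic and asymmetric, and $\E[\varepsilon\mid X]$ need not vanish.

For heavy-tailed errors with $\E[\varepsilon\mid X]=0$ and light-tailed covariates, \citet{FLW} and \citet{SZF} obtained $\ell_2$ rates with the Huber loss. Our starting point is the work of \citet{HH}, who proved sign-consistency of an adaptive LASSO with pseudo Huber loss in that setting. Starting from an initial estimator with the usual $\ell_2$ rate, they require $n\gtrsim s^2\log p$ and $\beta^*_{\min}\gtrsim s(\log(p)/n)^{1/2}$. \citet{PSZ} allow sub-exponential covariates and weaker signals, but their strong oracle property still requires $n\gtrsim s^2$. The sharp selection results of \citet{NT} and the $\ell_\infty$ bounds of \citet{CLTZ} concern essentially isotropic designs and errors independent of the design. Work on heavy-tailed covariates, such as \citet{FWZ}, \citet{SF} and \citet{ZZZW}, has concentrated on estimation error.

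Both restrictions, light-tailed covariates and a linear conditional mean, are violated in central applications. \citet{HH} were motivated by the selection of random coefficients, which leads to a regression on products of covariates with an estimated response. In graph selection one regresses each variable on the others, and outside special families such as the Gaussian these regressions are not linear. For non-Gaussian data and graphs of degree $d$, the guarantee of \citet{RWRY} needs irrepresentability and $n\gtrsim d^2\log p$ even under sub-Gaussian tails. Those of \citet{CLL} and \citet{ABFL} deteriorate with the matrix $\ell_1$ norm of the precision matrix, which can be of order $d^{1/2}$. The optimal results of \citet{MVL} use Gaussianity.

In this paper we show that \eqref{eq:bench} suffices in all of \eqref{eq:reg}, provided that the design is well conditioned, the covariates have slightly more than four moments and the score $X\varepsilon$ has slightly more than two. We treat the more general problem of a sparse solution of
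\begin{equation}\label{eq:lin}
\Sigma\beta^*=\E[z],\qquad\Sigma=\E[A],
\end{equation}
given independent copies $(A_i,z_i)$ of a random matrix $A\in\R^{p\times p}$ and a random vector $z\in\R^p$. Regression corresponds to $A=XX^\top$ and $z=XY$. The $j$th column of a precision matrix corresponds to $A=XX^\top$ and $z=e_j$, the $j$th unit vector. To our knowledge the results for both problems are new even for sub-Gaussian data.

There are two obstacles. First, selection proofs usually show that the estimator equals an oracle which knows the support \citep{Wain,LW}. In \eqref{eq:reg} the least squares oracle has a bias of order $s/n$ \citep{CKR,LSMDW}, which exceeds the desired rate when $s^2\gg n\log p$; see Remark~\ref{rem:oracle}. Second, the coordinatewise errors of a robust mean estimator may line up, and inverting $\Sigma$ can then amplify them by a factor $s^{1/2}$.

We avoid the first obstacle by running iterative hard thresholding \citep{BD,Ndaoud} with a recursively updated score, in which each increment is multiplied by $\Sigma$ using new observations. Such updates are known from stochastic optimization \citep{NLST,FLLZ}. The use of independent factors to remove bias also underlies the golfing scheme \citep{Gross} and higher-order debiasing \citep{RLTV,CK}. For the second obstacle we keep plain averages, which are accurate in any fixed direction, and clip them into confidence intervals built by the median-of-means principle \citep{LM}. The main new step shows that one such round reduces the number of undetected variables by a \emph{power} of $n/\log p$. A bounded number of rounds then suffices, so that sample splitting costs only a constant.

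The paper is organized as follows. Section~\ref{sec:est} defines the estimator and fixes notation. Section~\ref{sec:main} states the results and discusses their optimality. Section~\ref{sec:concl} concludes, and Section~\ref{sec:proofs} contains the proofs.

\section{Recursive thresholding with clipped averages}\label{sec:est}

The estimator takes as input an initial vector $b^{\init}$, a failure probability $\delta\in(0,1)$ and the constants $r,\kappa,\sigma$ of Assumption~\ref{ass:lin} below. It does not use $s$. Set
\begin{gather*}
L=\log\frac{np}{\delta},\qquad m=\Big\lfloor\frac{n}{C_1L}\Big\rfloor,\qquad a=\frac{\sigma}{\sqrt m},\qquad \ell=\log m,\qquad \varrho=\frac{r-2}{8},\\
t^*=\Big\lceil\frac{8\ell}{\kappa}\Big\rceil,\qquad K=\Big\lceil\frac{24L}{\varrho\ell}\Big\rceil,\qquad R=\Big\lceil\frac1\varrho\Big\rceil+1,\qquad s_0=\Big\lfloor\frac{\kappa^4m}{384}\Big\rfloor,\qquad\lambda=C_3a .
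\end{gather*}
The constants $C_1,C_2,C_3$ depend only on $r$ and $\kappa$ and are fixed later. A \emph{batch of level $t$} consists of $m\lceil\ell/t^2\rceil$ observations which are used nowhere else. We write $\clip(x;c,\alpha)$ for the projection of $x$ onto the cube $\{y:\|y-c\|_\infty\le\alpha\}$, and $x_T$ for the vector which equals $x$ on $T$ and vanishes elsewhere. Medians of vectors are taken coordinatewise.

The basic operation is the recursion
\begin{equation}\label{eq:rec}
b_t=\mathcal T(b_{t-1}+g_{t-1}),\qquad h_t=b_t-b_{t-1},\qquad g_t=g_{t-1}-\widehat y_t,\qquad t=1,\dots,t^*,
\end{equation}
in which $\mathcal T$ sets some coordinates to zero and $\widehat y_t$ estimates $\Sigma h_t$. We use it in two ways, for a given set $T\subseteq\{1,\dots,p\}$.

\smallskip\noindent\emph{Linear pass on $T$.} Let $b_0=b^{\init}$, and let $g_0$ be the average of $z_i-A_ib_0$ over a batch of level $1$. Run \eqref{eq:rec} with $\mathcal T(x)=x_T$, and with $\widehat y_t$ the average of $A_ih_t$ over a batch of level $t$. The output is $(b_{t^*},g_{t^*})$.

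\smallskip\noindent\emph{Selection pass on $T$, given a vector $\widehat\gamma$.} Perform a linear pass on $T$ and call its second output $g$. Then run \eqref{eq:rec} anew with
\[
b_0=0,\qquad g_0=\clip(g;\widehat\gamma,2C_2a)_{T^c},\qquad \mathcal T(x)_j=x_j\,\mathbf 1\{j\in T\text{ or }|x_j|>\lambda\},
\]
\[
\widehat y_t=\clip(\overline y_t;\widetilde y_t,11\theta_t),\qquad\theta_t=t^2\|h_t\|_2/\sqrt m .
\]
Here $\overline y_t$ is the average of $A_ih_t$ over a batch of level $t$. The vector $\widetilde y_t$ is the median of the averages of $A_ih_t$ over $\lceil24L\rceil$ groups of $\lceil m/t^4\rceil$ observations, which form the \emph{$t$th control sample}. The output is the support of $b_{t^*}$.

\smallskip\noindent\emph{The estimator $\widehat\beta$.}
\begin{enumerate}
\item Let $T$ consist of the $\min(s_0,p)$ coordinates of $b^{\init}$ which are largest in modulus.
\item Repeat the following \emph{round} $R$ times. Perform $K$ linear passes on $T$, and let $\widehat\gamma$ be the median of their second outputs. Set aside $t^*$ new control samples and perform $K$ selection passes on $T$, all of which use these control samples. Add to $T$ every index returned by more than half of the selection passes.
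\item Perform $K$ linear passes on the final set $T$ and take the median of their first outputs. Setting its entries of modulus at most $C_2a$ to zero gives $\widehat\beta$.
\end{enumerate}
The batches of one pass contain $O(m\ell)$ observations, and the control samples of one round contain $O(mL)$. Since $\ell\le L$, we have $K\ell=O(L)$. Hence we can fix $C_1$ so that at most $C_1mL\le n$ observations are used. If $A=XX^\top$, the whole computation takes $O(npL)$ arithmetic operations.

We use the following notation. The support of $\beta^*$ is $S$, we let $s=\max(|S|,1)$, and $\beta^*_{\min}=\min_{j\in S}|\beta_j^*|$. The spectral and Frobenius norms are $\|\cdot\|_{\op}$ and $\|\cdot\|_F$, and $\|V\|_{L_r}=(\E|V|^r)^{1/r}$. The letter $C$ denotes constants which depend only on $r$ and $\kappa$ and may change from line to line.

\section{Sign-consistency and rate of convergence in $\ell_\infty$ norm}\label{sec:main}

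We first give the result for the general equation \eqref{eq:lin}, assuming a crude bound for the initial vector. We then specialize to regression and to graph selection, where no such assumption remains.

\begin{assumption}\label{ass:lin}
There are $r\in(2,4]$, $\kappa\in(0,1]$ and $\sigma>0$ such that, for all unit vectors $u,v$,
\[
\text{(i) }\|I-\Sigma\|_{\op}\le1-\kappa,\qquad\text{(ii) }\|u^\top Av\|_{L_r}\le1,\qquad\text{(iii) }\|u^\top(z-A\beta^*)\|_{L_r}\le\sigma .
\]
\end{assumption}

The bound $1$ in (ii) is a normalization and implies $\|\Sigma\|_{\op}\le1$. For symmetric $\Sigma$, condition (i) then says that the smallest eigenvalue is at least $\kappa$.

\begin{theorem}[Sparse linear equations]\label{thm:lin}
Suppose that Assumption~\ref{ass:lin} holds, and that $b^{\init}$ is independent of the sample with $\|b^{\init}-\beta^*\|_2\le\sigma$. There is $C=C(r,\kappa)$ such that, if
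\begin{equation}\label{eq:cond}
n\ge C\,sL\qquad\text{and}\qquad\beta^*_{\min}\ge C\sigma\Big(\frac Ln\Big)^{1/2},
\end{equation}
then with probability at least $1-\delta$,
\begin{equation}\label{eq:concl}
\sign(\widehat\beta)=\sign(\beta^*)\qquad\text{and}\qquad\|\widehat\beta-\beta^*\|_\infty\le C\sigma\Big(\frac Ln\Big)^{1/2}.
\end{equation}
\end{theorem}

For $p\ge n$ and $\delta=p^{-2}$ we have $L\le4\log p$, so that \eqref{eq:cond} is \eqref{eq:bench}. The initial vector need not even be consistent. For the applications we impose the following condition on the covariates.

\begin{assumption}\label{ass:X}
There are $r\in(2,4]$ and $\kappa\in(0,1]$ such that $\E[(v^\top X)^2]\ge\kappa$ and $\|v^\top X\|_{L_{2r}}\le1$ for all unit vectors $v$.
\end{assumption}

\begin{theorem}[Regression without a model]\label{thm:reg}
In \eqref{eq:reg}, suppose that Assumption~\ref{ass:X} holds, that $\E|\varepsilon|\le\sigma$, and that $\|\varepsilon\,v^\top X\|_{L_r}\le\sigma$ for all unit vectors $v$. There are $C=C(r,\kappa)$ and an estimator, computed by one linear program and $O(npL)$ further operations, which under \eqref{eq:cond} satisfies \eqref{eq:concl} with probability at least $1-\delta$.
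\end{theorem}

\begin{theorem}[Graph selection]\label{thm:graph}
Let $X$ be centered and satisfy Assumption~\ref{ass:X}. Let $\Omega=(\E[XX^\top])^{-1}$, and let $\theta$ be the smallest modulus of a nonzero entry of $\Omega$. There are $C=C(r,\kappa)$ and an estimator $\widehat\Omega$, computed in $O(np^2L)$ operations, such that if $n\ge CL/\theta^2$, then with probability at least $1-\delta$,
\[
\sign(\widehat\Omega)=\sign(\Omega)\qquad\text{and}\qquad\max_{j,k}|\widehat\Omega_{jk}-\Omega_{jk}|\le C\Big(\frac Ln\Big)^{1/2}.
\]
\end{theorem}

\begin{remark}[Comparison]
The assumptions of \citet{HH} with third conditional moments imply those of Theorem~\ref{thm:reg} after rescaling, by H\"older's inequality. The same holds with any order of moments above two. Theorem~\ref{thm:reg} then removes a factor $s$ from both their sample size and their beta-min condition, and needs no bound on the $\ell_\infty$ operator norm of $(\Sigma_{SS})^{-1}$.

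Exact sparsity is not essential. The proofs remain valid if the sparse vector $\beta^*$ only satisfies $\|\E[z]-\Sigma\beta^*\|_2\le\sigma(L/n)^{1/2}$. This adds a fixed vector of norm at most $a$ to $W_0$ in the proof of Lemma~\ref{lem:linear} and changes nothing else.
\end{remark}

\begin{remark}[Optimality]
For standard Gaussian design and independent Gaussian errors, \citet{WWRa} show that exact selection requires
\[
n\gtrsim\max\Big\{\frac{\log(p-s)}{\log(1+\beta_{\min}^{*2}/\sigma^2)},\ \frac{s\log(p/s)}{\log(1+s\beta_{\min}^{*2}/\sigma^2)}\Big\}.
\]
Let $s\le p^{1-c}$ for a fixed $c>0$. The first term shows that the beta-min condition in \eqref{eq:bench} is necessary. At that signal strength, the second term shows that $n\gtrsim s\log p$ is necessary. Likewise, $n\gtrsim\theta^{-2}\log p$ is necessary for Gaussian graphs \citep{WWRb}.

The moment exponent cannot be taken below two. Let $1<r<2$, $p\ge16$ and $\pi=\log(p)/(4n)\le1$. Let $X$ have independent entries $\pm1/2$, and let $Y=\theta X_j\xi/\pi$, where $\xi$ is an independent Bernoulli$(\pi)$ variable and $\theta=\sigma\pi^{1-1/r}/2$. Then $\beta^*=\theta e_j$, and the moment bounds of Theorem~\ref{thm:reg} hold with this $r$. Only observations with $\xi=1$ are informative, and each carries at most one bit about $j$. By Fano's inequality, every procedure misidentifies a uniformly drawn $j$ with probability at least $1/2$. Thus the threshold is at least of order $\sigma(\log(p)/n)^{1-1/r}$.
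\end{remark}

\begin{remark}[The oracle does not attain the rate]\label{rem:oracle}
Let $G$ be standard normal in $\R^p$ and let $\omega$ be an independent random sign. Put $X=(1+\omega/2)^{1/2}G$ and $\varepsilon=\omega(1+\omega/2)^{-1/2}G_1$. Then \eqref{eq:reg} holds and all variables are sub-Gaussian. Suppose that $1\in S$ and $n\ge2s$. Let $\mathbb G$ be the $n\times s$ matrix of the $G_i$ restricted to $S$, let $P$ be its hat matrix, and put $N=(\mathbb G^\top\mathbb G)^{-1}\mathbb G^\top\operatorname{diag}(\omega_i)\mathbb G$. Least squares on the true support has the error $(I+N/2)^{-1}Ne_1$.

The eigenvalues $x_j$ of $N$ lie in $[-1,1]$. By exchangeability of the coordinates and symmetry of the signs, the bias of the first coefficient is
\[
\frac1s\,\E\sum_j\frac{x_j}{1+x_j/2}=-\frac1s\,\E\sum_j\frac{x_j^2/2}{1-x_j^2/4}\le-\frac{\E\tr N^2}{2s}=-\frac1{2s}\sum_{i=1}^n\E P_{ii}^2\le-\frac s{2n}.
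\]
For $s^2\gg n\log p$ this is of larger order than the error in Theorem~\ref{thm:reg}.
\end{remark}

\section{Conclusions}\label{sec:concl}

For well-conditioned sparse linear problems, heavy tails and misspecification change the conditions for sign recovery only by constants, as long as the terms of the equation have more than two moments. Theorem~\ref{thm:lin} does not require $\Sigma$ to be symmetric, so it also applies to instrumental variable equations satisfying Assumption~\ref{ass:lin}, given an initial vector.

Some limitations remain. Our constants diverge as $r\downarrow2$, and we do not settle the boundary case $r=2$. In particular, errors with exactly two moments, which \citet{HH} allow for light-tailed covariates, are not covered. The estimator uses an upper bound $\sigma$ for the noise level. Finally, it is designed for the proof: the constants are large, and we make no claim about its performance in samples of moderate size.

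\section{Proofs}\label{sec:proofs}

\subsection{Outline of the steps of the proof}

\begin{enumerate}
\item \textit{(Plain averages).} Lemma~\ref{lem:avg} shows that in any fixed family of directions, the error of an average is of the Gaussian order except for a polynomially small $\ell_2$ mass.
\item \textit{(Linear pass).} Lemma~\ref{lem:linear} transfers this property to the solution of the equation restricted to $T$ and to its residual.
\item \textit{(One round).} Lemma~\ref{lem:round}, the main step, shows that a round reduces the squared norm of the undetected coefficients by the factor $m^{-\varrho}$. Theorem~\ref{thm:lin} follows.
\item \textit{(Applications).} Lemma~\ref{lem:init} provides the initial vector for regression. Theorems~\ref{thm:reg} and~\ref{thm:graph} follow.
\end{enumerate}

We write $\beta=\beta^*$. By taking $C$ in \eqref{eq:cond} large, we may assume that $s\le s_0$, that $m$ exceeds any given constant depending on $r$ and $\kappa$, and that so does $\beta_{\min}/a$.

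\subsection{Preparations}

For a vector $x$ and $\alpha\ge0$, define the \emph{excess}
\[
\ex(x,\alpha)=\|x-\clip(x;0,\alpha)\|_2=\Big(\sum_j(|x_j|-\alpha)_+^2\Big)^{1/2}.
\]
As a distance to a cube, it satisfies $\ex(x+x',\alpha+\alpha')\le\ex(x,\alpha)+\ex(x',\alpha')$ and $\ex(x,0)=\|x\|_2$.

For a set $U$, let $D_U$ be the matrix of $x\mapsto x_U$. Let $\Pi_U$ be $(\Sigma_{UU})^{-1}$ padded with zeros to a $p\times p$ matrix, and let $Q_U=I-\Sigma\Pi_U$. Assumption~\ref{ass:lin} gives
\[
\|\Pi_U\|_{\op}\le1/\kappa,\qquad\|Q_U\|_{\op}\le2/\kappa,\qquad\Pi_U=D_U\Pi_UD_U,\qquad D_UQ_U=0 .
\]
If $K$ independent events have probability at most $m^{-\varrho}$ each, then for large $m$ the probability that at least $K/4$ of them occur is at most
\begin{equation}\label{eq:binom}
2^Km^{-\varrho K/4}\le m^{-\varrho K/8}\le e^{-3L}.
\end{equation}

\begin{lemma}[Plain averages]\label{lem:avg}
Let $Z$ be a random vector with $\|v^\top Z\|_{L_r}\le\nu$ for all unit vectors $v$. Let $\eta$ be the average of $N=m\lceil\ell/t^2\rceil$ independent copies of $Z$, minus $\E Z$. Fix a matrix $B$ with $\|B\|_{\op}\le1$ and a set $U$ with $|U|\le3s_0$. With probability at least $1-Cm^{-2\varrho}$,
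\begin{equation}\label{eq:avg}
\ex\big(B\eta,\,9t^2\nu/\sqrt m\big)\le\nu\|B\|_F\,m^{-1/2-\varrho}\qquad\text{and}\qquad\|\eta_U\|_2\le\kappa^2\nu/8 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $\nu=1$. For a unit vector $v$, split $V=v^\top Z$ into $V'=V\mathbf 1\{|V|\le\sqrt m\}$ and $V''=V-V'$. The centered average of $V''$ has variance at most $m^{1-r/2}/N\le m^{-r/2}$.

The centered average of $V'$ is bounded by $2\sqrt m$. By Bernstein's inequality, its modulus exceeds $(2x/N)^{1/2}+2\sqrt m\,x/N$ with probability at most $2e^{-x}$. For $x=3\ell$ this level is at most $9t^2/\sqrt m$. Since $r/2=1+4\varrho\le2$, we obtain
\[
\E\big(|v^\top\eta|-9t^2/\sqrt m\big)_+^2\le2\big(8m^{-2}+m^{-r/2}\big)\le18\,m^{-1-4\varrho}.
\]
The rows of $B$ have norm at most one. Applying this bound to the normalized rows and summing gives $\E\ex(B\eta,9t^2/\sqrt m)^2\le18\|B\|_F^2m^{-1-4\varrho}$. Markov's inequality yields the first claim.

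For the second claim, put $\xi_i=(Z_i-\E Z)_U$ and write
\[
\|\eta_U\|_2^2=N^{-2}\sum_i\|\xi_i\|_2^2+N^{-2}\sum_{i\ne j}\xi_i^\top\xi_j .
\]
The last term is centered, with variance at most $2|U|/N^2\le2/m$. The first term has mean at most $|U|/m\le\kappa^4/128$. Moreover, $\E\|\xi_i\|_2^r\le2^r|U|^{r/2}$ by Minkowski's inequality.

For independent centered variables and $1\le q\le2$ one has $\E|\sum V_i|^q\le2\sum\E|V_i|^q$ \citep{vBE}. With $q=r/2$, the centered first term therefore has absolute $q$th moment at most $CN^{1-r}|U|^{r/2}\le Cm^{-4\varrho}$. By Markov's inequality, $\|\eta_U\|_2^2\le\kappa^4/64$ with probability at least $1-Cm^{-4\varrho}$.
\end{proof}

\subsection{The linear pass}

For a set $T$, let
\[
\beta^T=\Pi_T\Sigma\beta,\qquad\Delta=\beta-\beta^T,\qquad\gamma=\Sigma\Delta .
\]
Thus $\beta^T$ solves the population equation restricted to $T$, and $\gamma$ is its residual. Since $\Delta=(I-\Pi_T\Sigma)\beta_{T^c}$ and $\gamma=Q_T\Sigma\beta$, we have
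\begin{equation}\label{eq:Delta}
\Delta_{T^c}=\beta_{T^c},\qquad\|\Delta\|_2\le2\|\beta_{T^c}\|_2/\kappa,\qquad\gamma_T=0 .
\end{equation}

\begin{lemma}[Linear pass]\label{lem:linear}
There is a constant $C_2$ with the following property. Fix $T$ with $|T|\le3s_0$ and $\|\beta_{T^c}\|_2\le2\sigma$, and fix $B$ with $\|B\|_{\op}\le1$. With probability at least $1-C\ell m^{-2\varrho}$, the errors $x=b_{t^*}-\beta^T$ and $x=g_{t^*}-\gamma$ of a linear pass on $T$ both satisfy
\begin{equation}\label{eq:linear}
\ex(Bx,C_2a/2)\le(C_2/2)\|B\|_F\,a\,m^{-\varrho}.
\end{equation}
In particular, for each fixed $j$ we have $|x_j|\le C_2a$ with probability at least $1-m^{-\varrho}$.
\end{lemma}

\begin{proof}
Put $W_t=g_t-\Sigma(\beta-b_t)$ and $\eta_t=\widehat y_t-\Sigma h_t$, so that $W_t=W_0-\sum_{u=1}^t\eta_u$. The vector $W_0$ is a centered average as in Lemma~\ref{lem:avg}, with $\nu=2\sigma$ and level $1$. Conditionally on the earlier batches, $\eta_t$ is such an average with $\nu=\|h_t\|_2$ and level $t$. With probability at least $1-C\ell m^{-2\varrho}$, all these averages satisfy \eqref{eq:avg} for the set $T$ and the two matrices $\kappa B\Pi_T/2$ and $\kappa BQ_T/2$. We work on this event.

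Define $b_t^o=\beta^T+\Pi_TW_t$ and $d_t=\|b_t-b_t^o\|_2$. Then
\begin{equation}\label{eq:gid}
g_t=\Sigma(b_t^o-b_t)+\gamma+Q_TW_t,
\end{equation}
and the last two terms vanish on $T$. Hence $b_t-b_{t-1}^o=D_T(I-\Sigma)(b_{t-1}-b_{t-1}^o)$. It follows that
\[
\|b_t-b^o_{t-1}\|_2\le(1-\kappa)d_{t-1},\qquad\|h_t\|_2\le2d_{t-1},\qquad\|b_t^o-b_{t-1}^o\|_2\le\frac{\|(\eta_t)_T\|_2}{\kappa}\le\frac\kappa4\,d_{t-1}.
\]
Thus $d_t\le(1-\kappa/2)^td_0$. By \eqref{eq:avg} and \eqref{eq:Delta}, $d_0\le C\sigma$. Consequently $d_{t^*}\le Ca$ and $\sum_tt^2\|h_t\|_2\le C\sigma$.

Adding up the first bounds in \eqref{eq:avg} now gives
\[
\ex(B\Pi_TW_{t^*},Ca)+\ex(BQ_TW_{t^*},Ca)\le C\|B\|_F\,a\,m^{-\varrho}.
\]
By the definition of $b_t^o$ and by \eqref{eq:gid}, the two errors $x$ differ from $\Pi_TW_{t^*}$ and $Q_TW_{t^*}$, respectively, by vectors of Euclidean norm at most $d_{t^*}$. This proves \eqref{eq:linear}. For the last claim take $B=e_j^\top$.
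\end{proof}

\subsection{One round}

\begin{lemma}[Progress in one round]\label{lem:round}
There is a choice of $C_3$ with the following property. Fix $T$ with $|T\cup S|\le3s_0$ and $\|\beta_{T^c}\|_2^2\le ka^2$, where $0<k\le4m$. With probability at least $1-CpLe^{-3L}$, the set $T'$ obtained after one round satisfies
\[
\|\beta_{(T')^c}\|_2^2+a^2\,|T'\setminus(T\cup S)|\le k\,m^{-\varrho}a^2 .
\]
\end{lemma}

\begin{proof}
Let $U=T\cup S$ and $J=S\setminus T$. Since $\beta_{\min}\ge a$, we have $|J|\le k$. By \eqref{eq:Delta}, the vector $\Delta$ is supported on $U$, agrees with $\beta$ on $J$, and has norm at most $2\sqrt k\,a/\kappa$. A selection pass will estimate $\Delta$. Define the $2p\times p$ matrix
\[
M=\frac\kappa2\begin{pmatrix}\Pi_U\\ \Sigma\Pi_U\end{pmatrix}.
\]
It satisfies $M=MD_U$, $\|M\|_{\op}\le1$, $\|M\|_F^2\le|U|\le m$ and $\|MD_J\|_F^2\le k$.

\smallskip\noindent\emph{Step 1: the events.}
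By Lemma~\ref{lem:linear} and \eqref{eq:binom}, with probability at least $1-pe^{-3L}$,
\begin{equation}\label{eq:ev1}
\|\widehat\gamma-\gamma\|_\infty\le C_2a .
\end{equation}
In each selection pass, $h_t$ is independent of the $t$th control sample. By Chebyshev's inequality, a given coordinate of a group average is within $2\theta_t$ of its mean with probability at least $3/4$. By Hoeffding's inequality, the median has this accuracy with probability at least $1-e^{-3L}$. Hence, with probability at least $1-pKt^*e^{-3L}$,
\begin{equation}\label{eq:ev2}
\|\widetilde y_t-\Sigma h_t\|_\infty\le2\theta_t\qquad\text{for all $t$ and all $K$ selection passes.}
\end{equation}

Call a selection pass \emph{good} if the following two properties hold:
\begin{itemize}
\item[(a)] the error $x=g-\gamma$ of its linear pass satisfies \eqref{eq:linear} for $B=D_J$ and for $B=MD_J$;
\item[(b)] each $\overline\eta_t=\overline y_t-\Sigma h_t$ satisfies \eqref{eq:avg} with $\nu=\|h_t\|_2$, for the set $U$ and for $B=D_U$ and $B=M$.
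\end{itemize}
Conditionally on $\widehat\gamma$ and all control samples, the selection passes are independent. By Lemmas~\ref{lem:avg} and~\ref{lem:linear}, each is good with conditional probability at least $1-C\ell m^{-2\varrho}\ge1-m^{-\varrho}$. By \eqref{eq:binom}, at least $3K/4$ of them are good with probability at least $1-e^{-3L}$.

Since $Kt^*\le CL$, these events together have the stated probability. The rest of the argument is deterministic. In Steps 2--4 we consider one good pass and assume \eqref{eq:ev1} and \eqref{eq:ev2}.

\smallskip\noindent\emph{Step 2: the accumulated noise.}
Put $W_t=g_t-\Sigma(\Delta-b_t)$ and $\eta_t=\widehat y_t-\Sigma h_t$, so that $W_0=g_0-\gamma$ and $W_t=W_0-\sum_{u=1}^t\eta_u$.

By \eqref{eq:ev1}, $\|W_0\|_\infty\le3C_2a$. Moreover $W_0$ vanishes on $T$, so $MW_0=MD_JW_0$. This is why the following bound involves $k$ rather than $s$. The cube onto which $g$ is projected contains the cube with center $\gamma$ and radius $C_2a$. Therefore $\|(W_0-x)_J\|_2\le\ex(D_Jx,C_2a)$, and (a) gives
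\begin{equation}\label{eq:W0}
\ex(MW_0,C_2a)\le C_2\sqrt k\,a\,m^{-\varrho}.
\end{equation}

Similarly, by \eqref{eq:ev2}, the cube onto which $\overline y_t$ is projected contains the cube with center $\Sigma h_t$ and radius $9\theta_t$. Together with (b) this yields
\begin{gather}
\|\eta_t\|_\infty\le13\theta_t,\qquad\|(\eta_t)_U\|_2\le\|(\overline\eta_t)_U\|_2\le\kappa^2\|h_t\|_2/8,\label{eq:eta}\\
\ex(M\eta_t,9\theta_t)\le\ex(M\overline\eta_t,9\theta_t)+\ex(D_U\overline\eta_t,9\theta_t)\le2\|h_t\|_2\,m^{-\varrho}.\label{eq:Meta}
\end{gather}

Define $b_t^o=\Delta+\Pi_UW_t$ and $d_t=\|b_t-b_t^o\|_2$. Then $d_0\le\|\Delta\|_2+\|(W_0)_J\|_2/\kappa\le C\sqrt k\,a$. Hence we can fix a constant $C_*$ such that
\begin{equation}\label{eq:Cstar}
2d_0\sum_{u\ge1}u^2(1-\kappa/4)^{u-1}\le(C_*-1)\sqrt k\,a .
\end{equation}
We shall prove by induction on $t$ that
\begin{equation}\label{eq:ind}
\sum_{u=1}^tu^2\|h_u\|_2\le C_*\sqrt k\,a .
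\end{equation}
This is trivial for $t=0$. Whenever \eqref{eq:ind} holds, $k\le4m$ gives $\sum_{u\le t}\theta_u\le2C_*a$. Then \eqref{eq:W0}, \eqref{eq:eta}, \eqref{eq:Meta} and the identity $Q_UW_t=W_t-\Sigma\Pi_UW_t$ show that
\begin{equation}\label{eq:frame}
\ex(\Pi_UW_t,C_4a)\le\epsilon,\qquad\ex(Q_UW_t,C_4a)\le\epsilon,\qquad\text{where }\epsilon=C_4\sqrt k\,a\,m^{-\varrho}.
\end{equation}
Here $C_4\ge1$ depends only on $C_*$, $C_2$ and $\kappa$, and in particular not on $\lambda$. We now fix $C_3=2C_4/\kappa$, and we assume that $\beta_{\min}\ge2\lambda/\kappa+C_4a$.

\smallskip\noindent\emph{Step 3: thresholding contracts.}
Suppose that \eqref{eq:ind} holds for some $t<t^*$. Put
\[
b^\circ=\Delta+\clip(\Pi_UW_t;0,C_4a),\qquad w^\circ=\clip(Q_UW_t;0,C_4a).
\]
The vector $b^\circ$ vanishes off $U$, and $|b_j^\circ|\ge\max(2\lambda/\kappa,|\beta_j|/2)$ for $j\in J$. The vector $w^\circ$ vanishes on $U$, and $\|w^\circ\|_\infty\le\kappa\lambda/2$. Since $g_t=\Sigma(b_t^o-b_t)+Q_UW_t$, the bounds \eqref{eq:frame} give
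\[
b_t+g_t=b^\circ+w^\circ+\zeta\qquad\text{with}\qquad\|\zeta\|_2\le(1-\kappa)d_t+2\epsilon .
\]
We claim that $|b_{t+1,j}-b_j^\circ|\le|\zeta_j|/(1-\kappa/2)$ for every $j$. There are four cases.
\begin{itemize}
\item If $j\in U$ is kept by $\mathcal T$, the left side equals $|\zeta_j|$.
\item If $j\in U$ is removed, then $j\in J$ and $|b_j^\circ+\zeta_j|\le\lambda\le\kappa|b_j^\circ|/2$. Hence $|\zeta_j|\ge(1-\kappa/2)|b_j^\circ|$.
\item If $j\notin U$ is kept, then $|b_{t+1,j}|>\lambda$. Hence $|\zeta_j|\ge|b_{t+1,j}|-\kappa\lambda/2\ge(1-\kappa/2)|b_{t+1,j}|$.
\item If $j\notin U$ is removed, the left side vanishes.
\end{itemize}
As $1-\kappa\le(1-\kappa/2)^2$, the claim implies
\begin{equation}\label{eq:contr}
\|b_{t+1}-b^\circ\|_2\le(1-\kappa/2)d_t+4\epsilon .
\end{equation}
We have $\|b^\circ-b_t^o\|_2\le\epsilon$, so $\|h_{t+1}\|_2\le2d_t+5\epsilon$. By \eqref{eq:eta}, $\|b_{t+1}^o-b_t^o\|_2\le\kappa\|h_{t+1}\|_2/8$. Combining these bounds,
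\[
d_{t+1}\le(1-\kappa/4)d_t+6\epsilon .
\]
The same bounds hold at all earlier times, so $d_u\le(1-\kappa/4)^ud_0+24\epsilon/\kappa$ for $u\le t+1$. By \eqref{eq:Cstar},
\[
\sum_{u=1}^{t+1}u^2\|h_u\|_2\le(C_*-1)\sqrt k\,a+C\ell^3\epsilon\le C_*\sqrt k\,a
\]
for large $m$. This completes the induction.

\smallskip\noindent\emph{Step 4: the output of a good pass.}
Since $(1-\kappa/4)^{t^*}\le m^{-2}$, inequality \eqref{eq:contr} with $t=t^*-1$ gives $\|b_{t^*}-b^\circ\|_2\le C\epsilon$. Let $\widehat T$ be the support of $b_{t^*}$. An index $j\in J\setminus\widehat T$ contributes at least $\beta_j^2/4$ to $\|b_{t^*}-b^\circ\|_2^2$. An index in $\widehat T\setminus U$ contributes at least $\lambda^2\ge a^2$. Therefore
\begin{equation}\label{eq:loss}
\sum_{j\in J\setminus\widehat T}\beta_j^2+a^2|\widehat T\setminus U|\le Ck\,m^{-2\varrho}a^2 .
\end{equation}

\smallskip\noindent\emph{Step 5: the vote.}
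An index in $J\setminus T'$ is omitted by at least $K/2$ passes, hence by at least $K/4$ good ones. An index in $T'\setminus U$ is likewise returned by at least $K/4$ good passes. Summing \eqref{eq:loss} over the good passes bounds the quantity in the lemma by $4Ckm^{-2\varrho}a^2$. For large $m$ this is at most $km^{-\varrho}a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Condition on $b^{\init}$. Let $T_0$ be the initial set and $T_i$ the set after round $i$. The vector $b^{\init}_{T_0}$ is a best $s_0$-sparse approximation of $b^{\init}$, and $\beta$ is $s_0$-sparse. Hence $\|\beta_{T_0^c}\|_2\le\|b^{\init}_{T_0}-\beta\|_2\le2\sigma$.

Put $k_i=4m^{1-i\varrho}$. Each round uses new observations, so Lemma~\ref{lem:round} applies conditionally on the earlier rounds. By induction, outside an event of probability $CpLe^{-3L}$ we have for all $i\le R$ that
\[
\|\beta_{T_i^c}\|_2^2\le k_ia^2\qquad\text{and}\qquad|T_i\cup S|\le2s_0+\sum_{u=1}^ik_u\le3s_0,
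\]
where the last inequality holds for large $m$. Since $k_R\le4m^{-\varrho}<1$ and $\beta_{\min}\ge a$, it follows that $S\subseteq T_R$. Thus $\beta^{T_R}=\beta$.

By Lemma~\ref{lem:linear} and \eqref{eq:binom}, the median in the last step of the estimator is within $C_2a$ of $\beta$ in $\ell_\infty$ norm, with probability at least $1-pe^{-3L}$. As $\beta_{\min}>2C_2a$, the final threshold removes exactly the coordinates in $S^c$, and the remaining signs are correct. Finally, $a\le C\sigma(L/n)^{1/2}$, and the total failure probability is at most $CpLe^{-3L}\le C\delta/n^2\le\delta$.
\end{proof}

\subsection{Regression and graph selection}

The initial vector for regression is a penalized least absolute deviation estimator \citep{Wang} with truncated covariates, in the spirit of \citet{FWZ}. It is not claimed to be consistent. Given $N$ observations, put $\mu=N/L$ and $\widetilde X=\clip(X;0,\sqrt\mu)$, and let
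\[
b^{\init}\in\operatorname*{arg\,min}_{b\in\R^p}\ \frac1N\sum_{i=1}^N|Y_i-\widetilde X_i^\top b|+\frac{17}{\sqrt\mu}\|b\|_1 .
\]

\begin{lemma}[Initial vector]\label{lem:init}
Suppose that Assumption~\ref{ass:X} holds, that $\E|\varepsilon|\le\sigma$, and that $s\le\kappa^3\mu/136^2$. Then $\|b^{\init}-\beta\|_2\le256\,\kappa^{-9/2}\sigma$ with probability at least $1-2pe^{-3L}$.
\end{lemma}

\begin{proof}
Put $\pi=\kappa^3/32$. Let $\chi=1$ if $|\varepsilon|\le\sigma/\pi$ and $\|X_S\|_\infty\le\sqrt\mu$, and let $\chi=-1$ otherwise. The probability of $\chi=-1$ is at most $\pi+s/\mu\le2\pi$. If $\chi=1$, then $Y-\widetilde X^\top\beta=\varepsilon$. In both cases the triangle inequality gives, for every $u\in\R^p$,
\begin{equation}\label{eq:lad}
|Y-\widetilde X^\top(\beta+u)|-|Y-\widetilde X^\top\beta|\ge\chi|\widetilde X^\top u|-2\sigma/\pi .
\end{equation}
By H\"older's inequality, $\E|X^\top u|\ge\|X^\top u\|_{L_2}^3/\|X^\top u\|_{L_4}^2\ge\kappa^{3/2}\|u\|_2$. Also $\E|X_j-\widetilde X_j|\le\mu^{-1/2}$. By the Cauchy--Schwarz inequality,
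\[
\E\big[\chi|\widetilde X^\top u|\big]\ge\big(\kappa^{3/2}-2\sqrt{2\pi}\big)\|u\|_2-\frac{\|u\|_1}{\sqrt\mu}=\frac{\kappa^{3/2}}2\|u\|_2-\frac{\|u\|_1}{\sqrt\mu}.
\]

Let $Z$ be the supremum over $\|u\|_1\le1$ of the modulus of the centered sum $\sum_i(\chi_i|\widetilde X_i^\top u|-\E[\chi|\widetilde X^\top u|])$, and let $\omega_i$ be independent random signs. The contraction principle \citep[Theorem 4.12]{LT} states that $\E\Phi(\frac12\sup_v|\sum\omega_i\varphi_i(v_i)|)\le\E\Phi(\sup_v|\sum\omega_iv_i|)$ for convex increasing $\Phi$, contractions $\varphi_i$ vanishing at zero, and $v$ in a bounded set. Together with symmetrization it yields
\[
\E\exp\Big(\frac Z{4\sqrt\mu}\Big)\le\E\exp\Big(\frac1{\sqrt\mu}\Big\|\sum_i\omega_i\widetilde X_i\Big\|_\infty\Big)\le2p\,e^{N/\mu}=2p\,e^L .
\]
The second inequality uses $\cosh x\le1+x^2$ for $|x|\le1$. Hence $Z/N\le16/\sqrt\mu$ with probability at least $1-2pe^{-3L}$.

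On this event take $u=b^{\init}-\beta$. Comparing the objective function at $b^{\init}$ and at $\beta$, and using \eqref{eq:lad}, we get
\[
\frac{\kappa^{3/2}}2\|u\|_2-\frac{17}{\sqrt\mu}\|u\|_1-\frac{2\sigma}\pi\le\frac{17}{\sqrt\mu}\big(\|u_S\|_1-\|u_{S^c}\|_1\big).
\]
Since $34\|u_S\|_1/\sqrt\mu\le\kappa^{3/2}\|u\|_2/4$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Compute $b^{\init}$ from the first $\lfloor n/2\rfloor$ observations. Lemma~\ref{lem:init} applies by \eqref{eq:cond}, and $2pe^{-3L}\le\delta/2$. For $A=XX^\top$ and $z=XY$ we have $z-A\beta=X\varepsilon$, and Assumption~\ref{ass:lin} holds by the Cauchy--Schwarz inequality. Apply Theorem~\ref{thm:lin} to the remaining observations, with $256\kappa^{-9/2}\sigma$ in place of $\sigma$ and $\delta/2$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The column $\beta=\Omega e_j$ solves \eqref{eq:lin} with $A=XX^\top$ and $z=e_j$, and $\|\beta\|_2\le1/\kappa$. Hence Assumption~\ref{ass:lin} holds with $\sigma=2/\kappa$, and $b^{\init}=0$ is admissible. Moreover $s\theta^2\le\|\beta\|_2^2\le\kappa^{-2}$, so $n\ge CL/\theta^2$ implies both conditions in \eqref{eq:cond}. Apply Theorem~\ref{thm:lin} to each column with $\delta/p$ in place of $\delta$, which at most doubles $L$, and take a union bound.
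\end{proof}

\end{document}
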